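\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ls}{\mathcal{L}_\sigma}
\newcommand{\Ec}{\mathfrak{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Optimal regularity for degenerate nonlocal equations]{Optimal gradient regularity for degenerate fully nonlinear nonlocal equations with a Hamiltonian term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Optimal regularity; viscosity solution; degenerate nonlocal equation; Hamiltonian term; Liouville theorem}

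\begin{abstract}
We consider nonlocal Isaacs equations of order $\sigma$ whose diffusion degenerates like $|Du|^p$, $p>0$, and whose Hamiltonian grows like $|Du|^q$. Fang, Kinnunen and Zhang proved $C^{1,\alpha}$ regularity for $\sigma$ close to $2$, $q\le p+1$ and $\alpha<\frac{\sigma-1}{1+p}$. Under a weaker condition on the kernels, we prove it for every $\sigma\in(1,2)$, every $q\le p+\sigma$ and $\alpha=\frac{\sigma-1}{1+p}$. The exponent and the range of $q$ are optimal. For merely measurable kernels we obtain a H\"older continuous gradient in the same range of $\sigma$ and $q$, and solutions are $C^1$ for every degeneracy law, with no Dini condition. The main new tool is a substitute for the Imbert--Silvestre cancellation lemma: if the fractional Laplacian of $u$ is bounded away from the critical points of $u$, then it is locally bounded everywhere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

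We are concerned with the interior regularity of viscosity solutions to
\begin{equation}\label{main}
-\Phi(x,Du)\I_\sigma(u,x)+H(x,Du)=f(x)\quad\text{in }B_1\subset\R^N,
\end{equation}
where $N\ge1$, $\sigma\in(1,2)$, $f$ is bounded and $\Phi(x,\xi)$ may vanish at $\xi=0$. The model case is $\Phi=|\xi|^p$ and $|H|\le\mathcal M+\mathcal H|\xi|^q$; the precise assumptions are listed in Section \ref{sec2}. The diffusion is the Isaacs operator
\begin{equation}\label{isaacs}
\I_\sigma(u,x)=\inf_j\sup_i\int_{\R^N}\delta^2u(x,z)\,a_{ij}(z)\,d\mu_\sigma(z),
\end{equation}
where the $a_{ij}$ are even measurable functions with $0<\lambda\le a_{ij}\le\Lambda$, and
\[
\delta^2u(x,z)=\frac{u(x+z)+u(x-z)}2-u(x),\qquad d\mu_\sigma=\frac{c_\sigma\,dz}{|z|^{N+\sigma}},\qquad c_\sigma=\frac{2N(2-\sigma)}{|\mathbb S^{N-1}|}.
\]
For $a_{ij}\equiv1$ we write $\Ls$ for this operator. It is a positive multiple of $-(-\Delta)^{\sigma/2}$. The size of a solution is measured by
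\[
\|u\|_*=\|u\|_{L^\infty(B_1)}+\|u\|_{L^1_\sigma},\qquad \|u\|_{L^1_\sigma}=\int_{\R^N}\frac{|u(y)|}{1+|y|^{N+\sigma}}\,dy .
\]

In the absence of degeneracy, $C^{1,\alpha}$ estimates are due to Caffarelli and Silvestre \cite{CS09,CS11} and, for rough kernels, to Kriventsov \cite{Kri13} and Serra \cite{Ser15}. For the second order equation $|Du|^pF(D^2u)=f$ they were proved by Imbert and Silvestre \cite{IS13}. See \cite{ART15} for the optimal exponent, \cite{BDL19} for Hamiltonian terms, and \cite{APPT22} for $C^1$ regularity when the inverse of the degeneracy law satisfies a Dini condition. This local theory rests on a cancellation lemma: $|Du|^pF(D^2u)=0$ implies $F(D^2u)=0$.

For nonlocal operators the cancellation lemma is false \cite{APT23}. Dos Prazeres and Topp \cite{PT21} proved Lipschitz estimates for all $\sigma\in(1,2)$, and $C^{1,\alpha}$ estimates for $\sigma$ so close to $2$ that the equation is a perturbation of a local one; related results are in \cite{APS24,FRZ25,WJ25}. Fang, Kinnunen and Zhang \cite{FKZ} treated \eqref{main}. Their main result \cite[Theorem 1.1]{FKZ} gives $C^{1,\alpha}$ regularity for $\sigma$ close to $2$, $q\le p+1$ and $\alpha<\min\{\overline\alpha,\frac{\sigma-1}{1+p}\}$, where $\overline\alpha$ is the exponent of the limiting local equation. It assumes that the $a_{ij}$ converge uniformly to constants as $z\to0$. For $p+1<q\le p+\sigma$ they obtained Lipschitz continuity.

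Less is known when $\sigma$ is far from $2$. Ara\'ujo, dos Prazeres and Topp \cite{APT23} reached the exponent $\frac{\sigma-1}{1+p}$ for $|Du|^p\Ls u=f$ under the assumption that the homogeneous Dirichlet problem with the same exterior datum has a unique solution. They posed the case of general data as their main open problem. Ara\'ujo and Sobral \cite{AS26} proved gradient H\"older estimates for the fractional Laplace equation imposed only where $Du\ne0$. Sobral, Teixeira and Urbano \cite{STU26} showed that such estimates, with some $\alpha\in(0,\sigma-1)$, follow from differentiability alone. To our knowledge, these last two works do not give an explicit exponent and do not cover nonlinear operators.

Our first theorem gives the optimal form of \cite[Theorem 1.1]{FKZ}. In particular, it answers the question of \cite{APT23} with the sharp exponent.

\begin{theorem}\label{thm1}
Let $1<\sigma_0\le\sigma<2$ and $p>0$. There is $\eta=\eta(N,\lambda,p,\sigma_0)>0$ with the following property. Let $u$ be a viscosity solution to \eqref{main}, and let $(A_1)$--$(A_4)$ hold with this $\eta$ and with $0\le q\le p+\sigma$. Then
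\[
u\in C^{1,\alpha}_{\rm loc}(B_1),\qquad \alpha=\frac{\sigma-1}{1+p}.
\]
Moreover, for every positive $K\ge\|u\|_*+(\mathcal M+\|f\|_\infty)^{\frac1{1+p}}$,
\begin{equation}\label{est}
\|u\|_{C^{1,\alpha}(B_{1/2})}\le CK,
\end{equation}
where $C$ depends only on $N,\lambda,\Lambda,p,\sigma_0,r_0$ and an upper bound for $\mathcal HK^{q-p-1}$.
\end{theorem}

\begin{remark}\label{rem1}
The kernel condition of \cite{FKZ} implies $(A_4)$ for every $\eta>0$. If $q<p+1$, adding $\mathcal H^{1/(1+p-q)}$ to $K$ makes $C$ independent of the data. For $p=0$ the proof gives every $\alpha<\sigma-1$, with $\eta$ and $C$ depending on $\alpha$. The examples at the end of Section \ref{sec5} show that the exponent cannot be increased, and that Lipschitz continuity fails for every $q>p+\sigma$.
\end{remark}

Next we drop $(A_4)$. Let $\overline\alpha=\overline\alpha(N,\lambda,\Lambda)\in(0,1)$ be an exponent for which the interior $C^{1,\overline\alpha}$ estimate holds for all $(\lambda,\Lambda)$-elliptic equations $F(D^2u)=0$ with $F(0)=0$; see \cite[Corollary 5.7]{CC95}.

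\begin{theorem}\label{thm2}
Let $1<\sigma_0\le\sigma<2$. There is $\alpha_0=\alpha_0(N,\lambda,\Lambda,\sigma_0)>0$ such that every viscosity solution to \eqref{main} under $(A_1)$--$(A_3)$, with $p\ge0$ and $0\le q\le p+\sigma$, satisfies \eqref{est} with
\[
\alpha=\min\Big\{\alpha_0,\frac{\sigma-1}{1+p}\Big\}.
\]
Here $C$ depends only on $N,\lambda,\Lambda,p,\sigma_0,\alpha_0$ and an upper bound for $\mathcal HK^{q-p-1}$. Any prescribed $\alpha_0<\overline\alpha$ is admissible if $\sigma_0$ is close enough to $2$.
\end{theorem}

\begin{remark}
The exponent in Theorem \ref{thm2} is optimal when $1+p\ge(\sigma-1)/\alpha_0$. The number $\alpha_0$ is not explicit, and we do not know whether it can be taken close to the exponent of the nondegenerate equation for every $\sigma$.
\end{remark}

The third result removes from \cite[Theorem 1.5]{FKZ} the Dini condition, the condition on the kernels and the restriction on $\sigma$.

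\begin{theorem}\label{thm3}
Let $1<\sigma_0\le\sigma<2$, and let $u$ be a viscosity solution to \eqref{main} under $(A_1)$, $(A_2)$ and $(A_5)$. Then $u\in C^1(B_1)$. With $\alpha_0$ as in Theorem \ref{thm2},
\[
|Du(x)-Du(y)|\le C\omega_\gamma(|x-y|)\quad\text{in }B_{1/2},\qquad \omega_\gamma(r)=\inf_{0<t\le1}\Big\{t+\frac{r^{\alpha_0}}{\gamma(t)}\Big\},
\]
where $C$ depends only on $N,\lambda,\Lambda,\sigma_0,\gamma(1),\mathcal M,\|f\|_\infty$ and $\|u\|_*$.
\end{theorem}

The optimal exponent in Theorem \ref{thm1} comes from the following statement: cancellation does hold, up to a bounded error.

\begin{theorem}\label{thm4}
Let $\sigma\in(1,2)$, $A\ge0$ and $u\in C(B_1)$ with $\|u\|_*<\infty$. Suppose that $\Ls u\le A$ on $\{Du\ne0\}$ in $B_1$, in the viscosity sense of Section \ref{sec2}. Then
\[
\Ls u\le C(N)\,(A+\|u\|_*)\quad\text{in }\mathcal D'(B_{1/2}).
\]
\end{theorem}

The idea is as follows. The function $g=\Ls u$ can exceed $A$ only on the critical set of $u$, where $D^2u$ vanishes almost everywhere. Since $(-\Delta)^{1-\sigma/2}g$ is a multiple of $\Delta u$, the function $g$ is harmonic for the operator of complementary order $2-\sigma$ wherever it is large. Hence it obeys a maximum principle. The vanishing of the Hessian on the critical set is familiar from local problems with patches of zero gradient \cite{CSa02}; we have not seen it combined with the complementary operator before.

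Section \ref{sec2} contains the assumptions and two elementary lemmas, and Section \ref{sec3} the Lipschitz estimate. In Section \ref{sec4} we prove Theorem \ref{thm4} and two Liouville theorems. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem \ref{thm3} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

We use the following conditions. No continuity of $\Phi$, $H$ or $f$ is required.
\begin{itemize}
\item[$(A_1)$] $u\in C(B_1)$ and $\|u\|_*<\infty$.
\item[$(A_2)$] $\|f\|_\infty=\sup_{B_1}|f|<\infty$.
\item[$(A_3)$] $\Phi(x,\xi)\ge|\xi|^p$ and $|H(x,\xi)|\le\mathcal M+\mathcal H|\xi|^q$ for $x\in B_1$, $\xi\ne0$.
\item[$(A_4)$] There are $r_0\in(0,1]$ and numbers $k_{ij}\in[\lambda,\Lambda]$ such that $|a_{ij}(z)-k_{ij}|\le\eta$ for $0<|z|\le r_0$.
\item[$(A_5)$] There is a nondecreasing $\gamma:(0,\infty)\to(0,\infty)$ such that, for $x\in B_1$ and $\xi\neq0$,
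\[
\Phi(x,\xi)\ge\gamma(|\xi|),\qquad |H(x,\xi)|\le\mathcal M\big(1+\gamma(|\xi|)(1+|\xi|^\sigma)\big).
\]
\end{itemize}

We write $\Lip(u;U)$ for the Lipschitz constant of $u$ on $U$, and
\[
E(u,r)=\min\{\|u-\ell\|_{L^\infty(B_r)}:\ell\text{ affine}\}.
\]
The constant $c_\sigma$ is chosen so that, for symmetric matrices $M$,
\begin{equation}\label{moment}
\int_{B_r}|z|^2\,d\mu_\sigma=2Nr^{2-\sigma},\qquad \frac12\int_{B_1}Mz\cdot z\,d\mu_\sigma=\tr M .
\end{equation}

It is convenient to work in a class of operators that is closed under limits. Put
\[
G_\sigma[u,x](z)=c_\sigma\frac{\delta^2u(x,z)}{|z|^{N+\sigma}},\qquad \mathcal P(g)=\int_{\R^N}(\Lambda g^+-\lambda g^-)\,dz .
\]
Let $\Ec_\sigma(\lambda,\Lambda)$ consist of the operators $\I(u,x)=T(G_\sigma[u,x])$, where $T:L^1(\R^N)\to\R$ satisfies
\begin{equation}\label{ell}
T(0)=0,\qquad T(g)-T(h)\le\mathcal P(g-h)\quad\text{for all }g,h\in L^1(\R^N).
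\end{equation}
Such a $T$ is monotone and $\Lambda$-Lipschitz. The class contains \eqref{isaacs}, and $\Ec_\sigma(1,1)=\{\Ls\}$. It is invariant under scaling: if $v(x)=u(x_0+rx)/K$ with $r,K>0$, then
\begin{equation}\label{scale}
\frac{r^\sigma}K\,\I(u,x_0+rx)=\widetilde\I(v,x),
\end{equation}
where $\widetilde\I\in\Ec_\sigma(\lambda,\Lambda)$ is given by $\widetilde T(g)=\frac{r^\sigma}KT\big(Kr^{-N-\sigma}g(\cdot/r)\big)$.

\begin{definition}\label{def1}
Let $U$ be open and $u\in C(U)\cap L^1_\sigma$. An upper (lower) test function at $x\in U$ is a function $\varphi\in C^2(\overline{B_r(x)})$, with $\overline{B_r(x)}\subset U$, such that $\varphi(x)=u(x)$ and $\varphi\ge u$ ($\varphi\le u$) in $B_r(x)$. We let $\varphi_r=\varphi$ in $B_r(x)$ and $\varphi_r=u$ elsewhere. The function $u$ is a viscosity solution to \eqref{main} if
\[
-\Phi(x,D\varphi(x))\I_\sigma(\varphi_r,x)+H(x,D\varphi(x))\le f(x)
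\]
for all upper test functions in $B_1$, and the reverse inequality holds for all lower ones.
\end{definition}

Let $S\subset\R^N$ and $b:S\to[0,\infty)$. We say that $\I u\le b(Du)$ \emph{on $\{Du\in S\}$ in $U$} if $\I(\varphi_r,x)\le b(D\varphi(x))$ for all lower test functions with $D\varphi(x)\in S$. The inequality $\I u\ge-b(Du)$ is defined with upper test functions, and $|\I u|\le b(Du)$ means that both hold. When $b=0$ we write $\I u=0$ on $\{Du\in S\}$.

The following fact goes back to \cite[Lemma 3.3]{CS09}.

\begin{lemma}\label{lem-pt}
Let $\I\in\Ec_\sigma(\lambda,\Lambda)$. Then $\I u\ge-b(Du)$ on $\{Du\in S\}$ if and only if, at every point $x$ having an upper test function with $D\varphi(x)\in S$, we have $G_\sigma[u,x]\in L^1$ and $\I(u,x)\ge-b(D\varphi(x))$. The analogous statement holds for lower test functions.
\end{lemma}

\begin{proof}
Sufficiency follows from the monotonicity of $T$. Conversely, $g_s=G_\sigma[\varphi_s,x]$ decreases to $G_\sigma[u,x]$ as $s\downarrow0$, and
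\[
-b(D\varphi(x))\le T(g_s)\le\Lambda\int g_r^+-\lambda\int g_s^-\qquad(s\le r).
\]
By monotone convergence, $G_\sigma[u,x]\in L^1$ and $g_s\to G_\sigma[u,x]$ in $L^1$.
\end{proof}

We shall use two consequences repeatedly. First, affine functions belong to $L^1_\sigma$ and have zero second differences, so adding one to $u$ only translates $S$ and the argument of $b$. Second, fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{15/16}$. Then
\begin{equation}\label{cut}
\|G_\sigma[u,x]-G_\sigma[\chi u,x]\|_{L^1}\le C(N)\|u\|_{L^1_\sigma}\qquad(x\in B_{7/8}).
\end{equation}
Thus $\chi u$ satisfies in $B_{7/8}$ the same inequalities as $u$, with $b$ increased by $C(N)\Lambda\|u\|_{L^1_\sigma}$.

\begin{lemma}\label{lem-aff}
Let $0<\theta\le\alpha\le\sigma-1-\theta$, and suppose that $E(v,2^j)\le2^{j(1+\alpha)}$ for all integers $j\ge0$. Then there is an affine $\ell$ such that $|v-\ell|\le C(1+|x|)^{1+\alpha}$ in $\R^N$ and $\|v-\ell\|_*\le C$, where $C=C(N,\theta)$.
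\end{lemma}

\begin{proof}
Let $\ell_j$ realize $E(v,2^j)$. Then $|\ell_{j+1}-\ell_j|\le5\cdot2^{j(1+\alpha)}$ in $B_{2^j}$, and hence $|\ell_{j+1}-\ell_j|\le5\cdot2^k2^{j\alpha}$ in $B_{2^k}$ for $k\ge j$. Summing over $j<k$ gives the first bound with $\ell=\ell_0$. The second follows by integration.
\end{proof}

\section{Lipschitz continuity of solutions}\label{sec3}

We use the Ishii--Lions method \cite{IL90} in the nonlocal form of \cite{BCI11,BCCI12}. Lipschitz estimates for \eqref{main} are known \cite{PT21,FKZ}. We need a version that involves only a bounded range of gradients, and we prove it in one step by means of a modulus with logarithmic growth.

\begin{lemma}\label{lem-lip}
Let $1<\sigma_0\le\sigma<2$, $\I\in\Ec_\sigma(\lambda,\Lambda)$, $A\ge1$ and $B\ge0$. There is $L=L(N,\lambda,\Lambda,\sigma_0,A,B)$ such that, if $u\in C(B_1)$, $\|u\|_*\le A$ and
\[
|\I u|\le A+B|Du|^\sigma\quad\text{on }\{1\le|Du|\le L\}\text{ in }B_1,
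\]
then $\Lip(u;B_{3/4})\le L$.
\end{lemma}

\begin{proof}
Let $\beta=\frac{2(\sigma_0-1)}{N+1}\in(0,1)$. The parameters $\eps\in(0,1]$, $t_0\in(0,\frac1{32}]$ and $K$ will be chosen in this order. Define
\[
\omega(t)=\eps\int_0^{Kt}(1+s^\beta)^{-1/\beta}\,ds,\qquad m(t)=\frac{(Kt)^\beta}{1+(Kt)^\beta}.
\]
Then $\omega$ is increasing and concave, and
\begin{equation}\label{3-1}
t\omega'(t)=\eps\,m(t)^{1/\beta},\qquad -t\omega''(t)=m(t)\,\omega'(t).
\end{equation}
The integral diverges at infinity, so we may choose $K\ge1/t_0$ with $\omega(t_0)\ge2A$. We set $L=2\eps K=2\omega'(0)$.

Take $\psi\ge0$ with $\psi=0$ in $B_{3/4}$, $\psi\ge2A$ outside $B_{13/16}$ and $\|\psi\|_{C^2}\le CA$. It suffices to prove that
\[
\Psi(x,y)=u(x)-u(y)-\omega(|x-y|)-\psi(x)\le0\quad\text{on }\overline B_{15/16}\times\overline B_{15/16}.
\]
Suppose that $\Psi$ has a positive maximum at $(\bar x,\bar y)$. Put $a=\bar x-\bar y$, $t=|a|$ and $m=m(t)$. Then $|\bar x|<\frac{13}{16}$ and $0<t<t_0$, and by \eqref{3-1}
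\begin{equation}\label{3-2}
\omega'(t)\ge\omega'(t_0)\ge\eps\,2^{-1/\beta}/t_0 .
\end{equation}
With $e=a/t$, the function $u$ has an upper test function at $\bar x$ with gradient $\omega'(t)e+D\psi(\bar x)$, and a lower one at $\bar y$ with gradient $\omega'(t)e$. If $t_0$ is small, both gradients have length between $1$ and $2\omega'(t)\le L$. By Lemma \ref{lem-pt}, the function $g=G_\sigma[u,\bar x]-G_\sigma[u,\bar y]$ is integrable and
\begin{equation}\label{3-3}
-2A-8B\,\omega'(t)^\sigma\le\mathcal P(g).
\end{equation}

For $|z|<\frac1{16}$, the inequalities $\Psi(\bar x\pm z,\bar y\pm z)\le\Psi(\bar x,\bar y)$ give
\[
\delta^2u(\bar x,z)-\delta^2u(\bar y,z)\le CA|z|^2 .
\]
The integral of $|g|$ over $\{|z|\ge\frac1{16}\}$ is at most $CA$. Hence $\int g^+\le CA$.

Now let $|z|\le t/2$ and write $z=se+z'$ with $z'\perp e$. Comparing $\Psi(\bar x,\bar y)$ with $\Psi(\bar x\pm z,\bar y)$ and $\Psi(\bar x,\bar y\pm z)$, we get
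\[
\delta^2u(\bar x,z)-\delta^2u(\bar y,z)\le\omega(|a+z|)+\omega(|a-z|)-2\omega(t)+CA|z|^2 .
\]
We have $|a\pm z|\le t\pm s+|z'|^2/t$. By \eqref{3-1}, $\omega'(t/2)\le2\omega'(t)$ and $-\omega''\ge m\omega'(t)/(9t)$ on $[t/2,3t/2]$. Therefore
\[
\omega(|a+z|)+\omega(|a-z|)-2\omega(t)\le\frac{\omega'(t)}t\Big(-\frac m9s^2+4|z'|^2\Big)\le-\frac{m\,\omega'(t)}{20\,t}|z|^2
\]
in the cone $\mathcal C=\{|z|\le t/2,\ |z'|^2\le m|z|^2/100\}$. By \eqref{moment}, $\int_{\mathcal C}|z|^2d\mu_\sigma\ge c\,m^{\frac{N-1}2}t^{2-\sigma}$. Moreover,
\[
m^{\frac{N+1}2}=m^{\frac{\sigma_0-1}\beta}\ge m^{\frac{\sigma-1}\beta}=\Big(\frac{t\omega'(t)}\eps\Big)^{\sigma-1}.
\]
It follows that
\[
\int g^-\ge c\,m^{\frac{N+1}2}\omega'(t)t^{1-\sigma}-CA\ge c\,\eps^{1-\sigma_0}\omega'(t)^\sigma-CA .
\]
Together with \eqref{3-3}, this gives $(c\lambda\eps^{1-\sigma_0}-8B)\,\omega'(t)^\sigma\le CA$, where $c$ and $C$ depend only on $N,\lambda,\Lambda$. Fix $\eps$ so that the bracket is at least $1$. For small $t_0$ we then contradict \eqref{3-2}.
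\end{proof}

As in \cite{IS13,PT21}, the estimate is uniform under translations of the gradient.

\begin{corollary}\label{cor-lip}
Let $\sigma,\I,A$ be as in Lemma \ref{lem-lip} and let $\xi\in\R^N$. If $v\in C(B_1)$, $\|v\|_*\le A$ and $|\I v|\le A$ on $\{|Dv+\xi|\ge1\}$ in $B_1$, then $\Lip(v;B_{3/4})\le C(N,\lambda,\Lambda,\sigma_0,A)$.
\end{corollary}

\begin{proof}
Let $L$ be given by Lemma \ref{lem-lip} with $B=0$. If $|\xi|\ge L+1$, the lemma applies to $v$. Otherwise it applies to $v+\xi\cdot x$, with $A$ replaced by $A+C(N,\sigma_0)(L+1)$.
\end{proof}

\section{Liouville theorems for the homogeneous equation}\label{sec4}

We begin with the fractional Laplacian.

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
By \eqref{cut} and homogeneity we may assume that $u\in C_c(B_1)$, $|u|\le1$ and $\Ls u\le1$ on $\{Du\ne0\}$ in $B_{7/8}$. We must prove $\Ls u\le C(N)$ in $\mathcal D'(B_{1/2})$.

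\textbf{Step 1. Regularization.} For $0<\eps<2^{-8}$ let
\[
w(x)=\min_{y}\Big\{u(y)+\frac{|x-y|^2}{2\eps}\Big\}.
\]
Every minimizer satisfies $|x-y|\le2\sqrt\eps<\frac18$. The function $w$ has compact support, $|w|\le1$, $w-|x|^2/(2\eps)$ is concave, and $w\to u$ uniformly as $\eps\to0$.

We have $\delta^2w(x,z)\le\min\{|z|^2/(2\eps),2\}$ and $\int\delta^2w(x,z)\,dx=0$. Since $w$ has compact support, it follows that $\int|\delta^2w(x,z)|\,dx\le C_\eps\min\{|z|^2,1\}$. Hence
\[
g(x)=\int\delta^2w(x,z)\,d\mu_\sigma(z)
\]
defines a function $g\in L^1(\R^N)$ with $g\le C_\eps$. By Fubini's theorem, $g=\Ls w$ in the sense of distributions.

We recall some facts about semiconcave functions; see \cite[Chapter 6]{EG}. The function $w$ is twice differentiable almost everywhere. Its distributional Hessian is a measure with nonpositive singular part. The density of the absolutely continuous part is the approximate derivative of $Dw$, and so it vanishes almost everywhere on $\{Dw=0\}$.

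Let $x\in B_{3/4}$ be a point of twice differentiability with $Dw(x)\ne0$, and let $y$ be a minimizer for $x$. Then $u(y+z)-u(y)\ge w(x+z)-w(x)$ for all $z$. So $u$ has a lower test function at $y$ with gradient $Dw(x)$, and Lemma \ref{lem-pt} gives $g(x)\le\Ls(u,y)\le1$. Thus $Dw=0$ almost everywhere on $\{g>1\}\cap B_{3/4}$. We conclude that, as measures,
\begin{equation}\label{4-1}
\Delta w\le\frac N\eps\,\mathbf 1_{\{g\le1\}}\quad\text{in }B_{3/4}.
\end{equation}

\textbf{Step 2. A weighted maximum.} Put
\[
d(x)=\tfrac9{16}-|x|^2,\qquad W=d^{-\sigma}\ge1,\qquad M=\operatorname*{ess\,sup}_{B_{3/4}}\,d^\sigma g<\infty .
\]
We claim that $M\le C(N)$, and may assume $M\ge2$. Let $\rho_h$ be a standard mollifier, $w_h=\rho_h*w$ and $g_h=\rho_h*g=\Ls w_h$. In Steps 2 and 3, $\eps$ is fixed and $o(1)$ refers to $h\to0$.

Let $M_h$ be the maximum of $d^\sigma g_h$ on $\overline B_{3/4}$, attained at $x_h$. Since $g_h\to g$ almost everywhere, $\liminf M_h\ge M$. Since $g_h\le C_\eps$, the points $x_h$ stay in a compact subset of $B_{3/4}$. Therefore
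\[
0\le\big(\rho_h*(MW-g)\big)(x_h)=(M-M_h)W(x_h)+o(1).
\]
It follows that $M_h\to M$ and that the convolution tends to $0$. Now $MW-g$ is nonnegative almost everywhere in $B_{3/4}$, and it is at least $1$ on $\{g\le1\}$. Thus $(\rho_h*\mathbf 1_{\{g\le1\}})(x_h)\to0$, and \eqref{4-1} gives $\Delta w_h(x_h)\le o(1)$.

Let $\tau=2-\sigma$ and
\[
\mathcal Jv(x)=-\int\delta^2v(x,z)\,|z|^{-N-\tau}\,dz .
\]
The symbols of $\mathcal J$ and $\Ls$ are positive multiples of $|\xi|^\tau$ and $-|\xi|^\sigma$. As $w_h\in C_c^\infty(\R^N)$, the function $\mathcal Jg_h$ is a fixed positive multiple of $\Delta w_h$. Hence
\begin{equation}\label{4-2}
\mathcal Jg_h(x_h)\le o(1).
\end{equation}

\textbf{Step 3. A lower bound for $\mathcal Jg_h(x_h)$.} Let $\zeta\in C_c^\infty(B_1)$ be radial, with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. Put $k_r(z)=(1-\zeta(z/r))|z|^{-N-\tau}$. Then $\int k_r=c_0r^{-\tau}$ with $c_0=\int k_1\ge|\mathbb S^{N-1}|$. Write $d_h=d(x_h)$ and take $r=\theta d_h$, where $\theta\le\frac14$. Since $g_h(x_h)=M_hd_h^{-\sigma}$,
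\[
\mathcal Jg_h(x_h)=-\int\delta^2g_h(x_h,z)\frac{\zeta(z/r)}{|z|^{N+\tau}}\,dz+c_0r^{-\tau}M_hd_h^{-\sigma}-(k_r*g_h)(x_h).
\]

In $B_r(x_h)$ we have $d\ge d_h/2$ and $g_h\le M_hW$, with equality at $x_h$. So $\delta^2g_h(x_h,z)\le CM_hd_h^{-\sigma-2}|z|^2$ for $|z|\le r$. The first term is therefore at least $-C\theta^2r^{-\tau}M_hd_h^{-\sigma}$.

In the last term we move the second difference from $w_h$ to $k_r$ and use $|w_h|\le1$:
\[
|k_r*g_h|\le\int\|\delta^2k_r(\cdot,z)\|_{L^1}\,d\mu_\sigma(z)\le Cr^{-\tau-\sigma}\big(\|D^2k_1\|_{L^1}+\|k_1\|_{L^1}\big)\le Cc_0r^{-\tau-\sigma}.
\]
These constants $C$ depend only on $N$. Fix $\theta=\theta(N)$ with $C\theta^2\le c_0/2$, and multiply \eqref{4-2} by $r^\tau d_h^\sigma\le1$. We obtain
\[
\frac{c_0}2M_h\le Cc_0\theta^{-\sigma}+o(1).
\]
Hence $M\le C(N)$, and $\Ls w\le C(N)$ in $B_{1/2}$. The bound does not depend on $\eps$, and we let $\eps\to0$.
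\end{proof}

\begin{remark}
If $|\Ls u|\le A$ on $\{Du\ne0\}$, Theorem \ref{thm4} applied to $\pm u$ shows that $\Ls u$ is locally bounded. The interior estimate for the fractional Laplacian with bounded right-hand side \cite[Theorem 1.1]{RS16} then gives $u\in C^{1,\sigma-1}_{\rm loc}$. In particular, this exponent is valid for the equation $|Du|(-\Delta)^{\sigma/2}u=0$ considered in \cite{AS26,STU26}.
\end{remark}

\begin{proposition}\label{liou1}
Let $0<\alpha<\sigma-1$. If $u\in C(\R^N)$, $|u|\le C(1+|x|)^{1+\alpha}$ and $\Ls u=0$ on $\{Du\ne0\}$ in $\R^N$, then $u$ is affine.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm4} to $\pm R^{-1-\alpha}u(R\,\cdot)$ for $R\ge1$. This gives $|\Ls u|\le CR^{1+\alpha-\sigma}$ in $B_{R/2}$. Letting $R\to\infty$, we get $\int u\,\Ls\phi=0$ for all $\phi\in C_c^\infty(\R^N)$. Since $u\in L^1_\sigma$, the same holds for all Schwartz functions $\phi$. Every function whose Fourier transform lies in $C_c^\infty(\R^N\setminus\{0\})$ has the form $\Ls\phi$ with such a $\phi$. So $\widehat u$ is supported at the origin, and $u$ is a polynomial. Its degree is less than $2$.
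\end{proof}

For general operators we use an alternative: either the Lipschitz constant decreases from one scale to the next, or the gradient is close to a nonzero constant. This scheme is classical for the $p$-Laplacian \cite{DiB83}; for nonlocal equations compare \cite{AS26,GJS}. Here we implement it by doubling variables, which avoids differentiating the equation. In the rest of this section
\[
1<\sigma_0\le\sigma\le\sigma_1<2,\qquad \kappa=\frac{\sigma_0-1}2,\qquad \I\in\Ec_\sigma(\lambda,\Lambda),
\]
and constants depend on $N,\lambda,\Lambda,\sigma_0,\sigma_1$.

\begin{lemma}\label{lem-alt}
There is $\eps>0$ with the following property. Let $\I v=0$ on $\{Dv\ne0\}$ in $\R^N$, and assume that
\[
\Lip(v;B_1)\ge1,\qquad \Lip(v;B_\rho)\le1+\eps\rho^\kappa\quad\text{for all }\rho\ge1 .
\]
Then $\Lip(v-e\cdot x;B_1)\le\frac12$ for some unit vector $e$.
\end{lemma}

\begin{proof}
Let $\eps<\frac18$. Fix a smooth $b\ge0$ with $b=0$ in $B_1$ and $b(y)=2|y|$ for $|y|\ge2$. For $y\in\R^N$ and $|h|\le1$ put
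\[
\Psi(y,h)=v(y+h)-v(y)-\big(1-\eps+\eps b(y)\big)|h|-|h|^2 .
\]
Two points of $B_1$ have difference quotient larger than $1-\eps/2$. By subdividing the segment between them, we may assume that their distance is less than $\eps/2$. So $\Psi$ takes a positive value. On the other hand, $\Psi\le0$ for $|y|\ge2$, and $\Psi\le4\eps|h|-|h|^2$ for $|y|<2$. Hence $\Psi$ has a positive maximum at some $(\bar y,\bar h)$ with $|\bar y|<2$ and $0<|\bar h|<4\eps$.

Let $e=\bar h/|\bar h|$ and $\bar x=\bar y+\bar h$. Varying one of the points $\bar x,\bar y$ while keeping the other fixed, we obtain an upper test function at $\bar x$ and a lower one at $\bar y$. Both have gradient $e+O(\eps)$, which is nonzero for small $\eps$. By Lemma \ref{lem-pt},
\begin{equation}\label{4-3}
0\le\mathcal P\big(G_\sigma[v,\bar x]-G_\sigma[v,\bar y]\big).
\end{equation}
Define $Z(y)=\Psi(\bar y,\bar h)-\Psi(y,\bar h)$. Then $Z\ge0$ in $\R^N$, $Z(\bar y)=0$, and
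\[
G_\sigma[v,\bar x]-G_\sigma[v,\bar y]=\eps|\bar h|\,G_\sigma[b,\bar y]-G_\sigma[Z,\bar y].
\]
Here $G_\sigma[Z,\bar y]\ge0$, and $\|G_\sigma[b,\bar y]\|_{L^1}\le C$ because $\sigma\ge\sigma_0>1$. Since $\mathcal P$ is subadditive, \eqref{4-3} gives $\int Z(\bar y+z)\,d\mu_\sigma(z)\le C\eps|\bar h|$. As $c_\sigma\ge c_{\sigma_1}$, for every $R\ge1$ we get
\begin{equation}\label{4-4}
\int_{B_{R+1}}Z\,dy\le C_R\,\eps|\bar h| .
\end{equation}

For almost every $y$,
\[
\int_0^1\partial_ev(y+t\bar h)\,dt=\frac{v(y+\bar h)-v(y)}{|\bar h|}\ge1-\eps-\frac{Z(y)}{|\bar h|}.
\]
Also $|Dv-e|^2\le C_R\eps+2(1-\partial_ev)$ almost everywhere in $B_{R+2}$. Thus, by \eqref{4-4},
\[
\int_{B_R}|Dv-e|^2\le\int_0^1\!\!\int_{B_{R+1}}|Dv(y+t\bar h)-e|^2\,dy\,dt\le C_R\,\eps .
\]
Since $|Dv-e|\le C_R$ in $B_R$, Morrey's inequality in $W^{1,2N}(B_R)$ yields
\[
|v(x)-v(0)-e\cdot x|\le C_R\,\eps^{\frac1{2N}}\quad\text{in }B_R .
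\]
In all of $\R^N$ the left-hand side is at most $3(1+|x|)^{1+\kappa}$, and $1+\kappa\le\sigma-\kappa$. Therefore $V(x)=v(2x)-v(0)-2e\cdot x$ satisfies $\|V\|_*\le\nu(\eps)$, where $0<\nu(\eps)\to0$ as $\eps\to0$, uniformly in $v$ and $\I$. Corollary \ref{cor-lip}, applied to $V/\nu(\eps)$ with $\xi=2e/\nu(\eps)$, gives $\Lip(v-e\cdot x;B_{3/2})\le C\nu(\eps)$. This is at most $\frac12$ for small $\eps$.
\end{proof}

\begin{proposition}\label{liou2}
There is $\alpha_1=\alpha_1(N,\lambda,\Lambda,\sigma_0,\sigma_1)\in(0,\kappa]$ such that, if $u\in C(\R^N)$, $|u|\le C(1+|x|)^{1+\alpha_1}$ and $\I u=0$ on $\{Du\ne0\}$ in $\R^N$, then $u$ is affine.
\end{proposition}

\begin{proof}
With $\eps$ from Lemma \ref{lem-alt}, choose $\alpha_1\le\kappa/4$ so small that
\begin{equation}\label{4-5}
4^{j\alpha_1}+\sqrt{2(16^{j\alpha_1}-1)}\le1+\eps\,2^{(j-1)\kappa}\quad\text{for all integers }j\ge0 .
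\end{equation}
This is possible: the left-hand side is at most $3\cdot2^{j\kappa/2}$, and for each fixed $j$ it tends to $1$ as $\alpha_1\to0$. By Lemma \ref{lem-lip} and scaling, $\Lip(u;B_R)\le CR^{\alpha_1}$ for $R\ge1$. Suppose that $u$ is not affine.

\textbf{Step 1. The equation holds everywhere.} Let $L_k=\Lip(u;B_{2^k})$. The sequence $4^{-k\alpha_1}L_k$ is eventually positive and tends to $0$. Given $k_0$, it therefore attains a positive maximum over $\{k\ge k_0\}$ at some $k$. The function $v(x)=u(2^kx)/(2^kL_k)$ satisfies $\Lip(v;B_1)=1$ and $\Lip(v;B_{2^j})\le4^{j\alpha_1}$ for $j\ge0$. By \eqref{4-5} and \eqref{scale}, Lemma \ref{lem-alt} applies to $v$. Hence every test function for $v$ in $B_1$ has nonzero gradient, and $\I u=0$ in $B_{2^k}$ with no restriction on the gradient. As $k_0$ is arbitrary, this holds in $\R^N$. In particular, $u-\xi\cdot x$ solves the same equation for every $\xi$.

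\textbf{Step 2. Conclusion.} Repeat the selection of $k$ with $L_k=\min_\xi\Lip(u-\xi\cdot x;B_{2^k})$. Subtracting the optimal linear function and rescaling, we obtain a solution $v$ and vectors $\xi_j$ such that
\[
\Lip(v;B_1)=\min_\xi\Lip(v-\xi\cdot x;B_1)=1,\qquad \Lip(v-\xi_j\cdot x;B_{2^j})\le4^{j\alpha_1}.
\]
Almost everywhere in $B_1$,
\[
|Dv-\tfrac12\xi_j|^2=\tfrac12|Dv|^2+\tfrac12|Dv-\xi_j|^2-\tfrac14|\xi_j|^2\le\tfrac12(1+16^{j\alpha_1})-\tfrac14|\xi_j|^2 .
\]
The essential supremum of the left-hand side is at least $1$, so $|\xi_j|^2\le2(16^{j\alpha_1}-1)$. By \eqref{4-5}, Lemma \ref{lem-alt} applies again. It gives $\Lip(v-e\cdot x;B_1)\le\frac12$, which contradicts the normalization of $v$.
\end{proof}

\section{Gradient H\"older regularity of solutions}\label{sec5}

We now turn the Liouville theorems into an improvement of flatness. The use of blow-up limits in the whole space to handle rough kernels follows Serra \cite{Ser15}, and the treatment of the shifts follows \cite{IS13}.

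\begin{definition}
Let $\alpha,\eps\in(0,1)$. An operator $\I\in\Ec_\sigma(\lambda,\Lambda)$ has property $P(\alpha,\eps)$ if $E(v,\frac12)\le\frac14$ for every $v\in C(\R^N)\cap L^1_\sigma$ such that
\begin{equation}\label{5-1}
E(v,2^j)\le2^{j(1+\alpha)}\ \ (j=0,1,\dots),\qquad |\I v|\le\eps\ \text{ on }\{|Dv|\ge\eps\}\text{ in }B_{1/\eps}.
\end{equation}
\end{definition}

The property persists when $\alpha$ or $\eps$ is decreased.

\begin{lemma}\label{lem-P}
\begin{itemize}
\item[(a)] For $0<\alpha<\overline\alpha$ there are $\sigma_1\in(1+\alpha,2)$ and $\eps>0$ such that $P(\alpha,\eps)$ holds in $\Ec_\sigma(\lambda,\Lambda)$ for all $\sigma\in[\sigma_1,2)$.
\item[(b)] For $\sigma_0\in(1,2)$ there are $\alpha_0\in(0,\frac{\sigma_0-1}2]$ and $\eps>0$ such that $P(\alpha_0,\eps)$ holds in $\Ec_\sigma(\lambda,\Lambda)$ for all $\sigma\in[\sigma_0,2)$.
\item[(c)] For $\sigma_0\in(1,2)$ and $p>0$ there is $\eps\in(0,\frac12)$ such that $P(\frac{\sigma-1}{1+p},\eps)$ holds in $\Ec_\sigma(1-\eps,1+\eps)$ for all $\sigma\in[\sigma_0,2)$.
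\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1. Compactness.} Suppose that $\I_k\in\Ec_{s_k}(\lambda_k,\Lambda_k)$ fails $P(\beta_k,\eps_k)$, where
\[
\eps_k\to0,\qquad s_k\to\bar\sigma\in(1,2],\qquad \beta_k\to\beta\in(0,\bar\sigma-1),\qquad(\lambda_k,\Lambda_k)\to(\bar\lambda,\bar\Lambda),\quad\bar\lambda>0 .
\]
We claim that there is a non-affine $u\in C(\R^N)$ with $|u|\le C(1+|x|)^{1+\beta}$ which solves in $\R^N$
\begin{itemize}
\item $\I u=0$ on $\{Du\ne0\}$ for some $\I\in\Ec_{\bar\sigma}(\bar\lambda,\bar\Lambda)$, if $\bar\sigma<2$;
\item $F(D^2u)=0$ for some $(\bar\lambda,\bar\Lambda)$-elliptic $F$ with $F(0)=0$, if $\bar\sigma=2$.
\end{itemize}
We pass to subsequences without further mention.

The functionals $T_k$ of $\I_k$ are equi-Lipschitz on the separable space $L^1$ and vanish at $0$. So they converge pointwise to some $T$ satisfying \eqref{ell} with the constants $\bar\lambda,\bar\Lambda$. If $\bar\sigma<2$, this defines $\I$. If $\bar\sigma=2$, put
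\[
q_k^M(z)=\tfrac12c_{s_k}\,(Mz\cdot z)\,|z|^{-N-s_k}\mathbf 1_{B_1}(z),\qquad F_k(M)=T_k(q_k^M).
\]
By \eqref{moment} and \eqref{ell}, $F_k(0)=0$ and $\lambda_k\tr Q\le F_k(M+Q)-F_k(M)\le\Lambda_k\tr Q$ for $Q\ge0$. We let $F=\lim F_k$.

Let $v_k$ satisfy \eqref{5-1} for $(\I_k,\beta_k,\eps_k)$, with $E(v_k,\frac12)>\frac14$. Take $\ell_k$ from Lemma \ref{lem-aff}, and put $w_k=v_k-\ell_k$ and $\xi_k=D\ell_k$. Then $|w_k|\le C(1+|x|)^{1+\beta_k}$ and
\[
|\I_kw_k|\le\eps_k\quad\text{on }\{|Dw_k+\xi_k|\ge\eps_k\}\text{ in }B_{1/\eps_k}.
\]
By Corollary \ref{cor-lip} and scaling, the $w_k$ are equi-Lipschitz in each ball for large $k$. So $w_k\to w$ locally uniformly, with $|w|\le C(1+|x|)^{1+\beta}$ and $E(w,\frac12)\ge\frac14$. Either $\xi_k$ converges to some $\xi$, or $|\xi_k|\to\infty$; in the second case we set $\xi=0$.

Let $\varphi$ be an upper test function for $w$ in $B_r(x_0)$ with $D\varphi(x_0)+\xi\ne0$. Adding $t|x-x_0|^4$ and letting $t\downarrow0$ at the end, we may assume that the contact is strict. Then $w_k-\varphi$ attains its maximum $m_k\to0$ over $\overline{B_r(x_0)}$ at points $x_k\to x_0$. Let $\psi_k=\varphi+m_k$ in $B_r(x_0)$ and $\psi_k=w_k$ elsewhere, and put $g_k=G_{s_k}[\psi_k,x_k]$. For large $k$ we have $|D\varphi(x_k)+\xi_k|\ge\eps_k$. Lemma \ref{lem-pt} and monotonicity then give $T_k(g_k)\ge-\eps_k$.

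If $\bar\sigma<2$, then $g_k\to G_{\bar\sigma}[\varphi_r,x_0]$ in $L^1$ by dominated convergence, because $1+\beta<\bar\sigma$. Hence $\I(\varphi_r,x_0)\ge0$.

If $\bar\sigma=2$, let $M=D^2\varphi(x_0)$. By \eqref{moment} and the continuity of $D^2\varphi$, the integral of $|g_k-q_k^M|$ over $B_\rho$ is small when $\rho$ is small and $k$ is large. For fixed $\rho$, the integral over $\R^N\setminus B_\rho$ is $O(c_{s_k})$, which tends to $0$. Thus $\|g_k-q_k^M\|_{L^1}\to0$ and $F(M)\ge0$.

Lower test functions are treated in the same way. So $u=w+\xi\cdot x$ solves the limit equation on $\{Du\ne0\}$. When $\bar\sigma=2$, we use \cite[Lemma 6]{IS13}: for uniformly elliptic $F$ with $F(0)=0$, a viscosity solution of $|Du|F(D^2u)=0$ solves $F(D^2u)=0$. This proves the claim.

\textbf{Step 2. The three assertions.} If (a) fails, Step 1 applies with $\bar\sigma=2$ and $\beta_k=\alpha$. The $C^{1,\overline\alpha}$ estimate gives $[Du]_{C^{\overline\alpha}(B_R)}\le CR^{\alpha-\overline\alpha}\to0$ as $R\to\infty$. So $u$ is affine, a contradiction.

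For (b), take $\sigma_1\ge\sigma_0$ from (a) with $\alpha=\overline\alpha/2$. Let $\alpha_0=\min\{\overline\alpha/2,\alpha_1\}$, with $\alpha_1$ from Proposition \ref{liou2}. The range $[\sigma_1,2)$ is covered by (a). If no $\eps$ worked on $[\sigma_0,\sigma_1]$, Step 1 would contradict Proposition \ref{liou2}.

If (c) fails, Step 1 applies with $\bar\lambda=\bar\Lambda=1$ and $\beta=\frac{\bar\sigma-1}{1+p}<\bar\sigma-1$. If $\bar\sigma<2$, then $\I=\mathcal L_{\bar\sigma}$ and we contradict Proposition \ref{liou1}. If $\bar\sigma=2$, then $u$ is harmonic with subquadratic growth, hence affine.
\end{proof}

We carry out the iteration for a general modulus. Corollary \ref{cor-lip} converts flatness at one scale directly into an oscillation bound for $Du$. Consequently no series of slopes has to be summed, which is why no Dini condition appears.

\begin{proposition}\label{iter}
Let $0<\theta\le\alpha\le\sigma-1-\theta$, and assume that $P(\alpha,\eps)$ holds throughout $\Ec_\sigma(\lambda,\Lambda)$. Let $\I$ be in this class, and let $u\in C(\R^N)$ be bounded with
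\[
|\I u|\le\Gamma(|Du|)\quad\text{on }\{Du\ne0\}\text{ in }B_{3/4},
\]
where $\Gamma$ is nonincreasing. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(0+)=0$ and $r^{-\alpha}\omega(r)$ nonincreasing. Put $\varrho=\eps/4$ and suppose that
\begin{equation}\label{5-2}
\|u\|_{L^\infty(\R^N)}\le\varrho\,\omega(\varrho),\qquad r^{\sigma-1}\Gamma(\eps\omega(r))\le\eps\omega(r)\quad\text{for }0<r\le\varrho .
\end{equation}
Then $u\in C^1(B_{1/2})$ and $|Du(x)-Du(y)|\le C\omega(|x-y|)$ in $B_{1/2}$, where $C=C(N,\lambda,\Lambda,\theta,\eps)$.
\end{proposition}

\begin{proof}
Fix $x_0\in B_{1/2}$ and let $r_k=2^{-k}\varrho$ for $k\in\mathbb Z$. We show by induction that
\begin{equation}\label{5-3}
E\big(u(x_0+\cdot),r_k\big)\le r_k\,\omega(r_k).
\end{equation}
For $k\le0$ this follows from the first condition in \eqref{5-2}. Assume it for all indices up to some $k\ge0$, and set
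\[
v_k(x)=\frac{u(x_0+r_kx)}{r_k\,\omega(r_k)} .
\]
Then $E(v_k,2^j)\le2^j\omega(2^jr_k)/\omega(r_k)\le2^{j(1+\alpha)}$ for $j\ge0$. We have $B_{r_k/\eps}(x_0)\subset B_{3/4}$, so \eqref{scale} and \eqref{5-2} give
\[
|\widetilde\I v_k|\le\frac{r_k^{\sigma-1}}{\omega(r_k)}\,\Gamma(\eps\omega(r_k))\le\eps\quad\text{on }\{|Dv_k|\ge\eps\}\text{ in }B_{1/\eps}.
\]
Thus $v_k$ satisfies \eqref{5-1}, and $E(v_k,\frac12)\le\frac14$. Since $\omega(r_k)\le2\omega(r_{k+1})$, this proves \eqref{5-3} for $k+1$.

For each $k\ge0$, Lemma \ref{lem-aff} gives an affine $\ell_k$ with $\|v_k-\ell_k\|_*\le C$. By Corollary \ref{cor-lip}, $\Lip(v_k-\ell_k;B_{3/4})\le C$. Scaling back,
\[
|Du-\omega(r_k)D\ell_k|\le C\omega(r_k)\quad\text{a.e. in }B_{3r_k/4}(x_0).
\]
As $x_0$ and $k$ are arbitrary, $Du$ is continuous in $B_{1/2}$. If $0<|y-x_0|\le\varrho/2$, choose $k$ with $r_k/4<|y-x_0|\le r_k/2$. Then $|Du(y)-Du(x_0)|\le C\omega(r_k)\le4C\omega(|y-x_0|)$. For more distant points, divide the segment joining them into at most $1+2/\varrho$ pieces.
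\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $h=\mathcal HK^{q-p-1}$. Since $t^{q-p}\le t^{-p}+t^\sigma$ for $t>0$, the equation and $(A_3)$ show that $v=u/K$ satisfies $\|v\|_*\le1$ and
\[
|\I_\sigma v|\le(1+h)|Dv|^{-p}+h|Dv|^\sigma\quad\text{on }\{Dv\ne0\}\text{ in }B_1 .
\]
By Lemma \ref{lem-lip}, $\Lip(v;B_{3/4})\le L$. So all test functions in $B_{3/4}$ have gradient of length at most $L$. By \eqref{cut}, the function $w=\chi v$ satisfies $|w|\le1$ and
\begin{equation}\label{5-4}
|\I_\sigma w|\le\Gamma(|Dw|)\quad\text{on }\{Dw\ne0\}\text{ in }B_{3/4},\qquad\Gamma(t)=C_1(1+t^{-p}).
\end{equation}

Take $\alpha_0$ and $\eps$ from Lemma \ref{lem-P}(b), and let $\alpha=\min\{\alpha_0,\frac{\sigma-1}{1+p}\}$. Put $\omega(r)=K_1r^\alpha$, where $\eps K_1\ge\max\{1,2C_1\}$ and $K_1\varrho^2\ge1$. For $r\le1$,
\begin{equation}\label{5-5}
r^{\sigma-1}\Gamma(\eps\omega(r))\le2C_1r^{\sigma-1-p\alpha}\le2C_1r^\alpha\le\eps\omega(r).
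\end{equation}
So \eqref{5-2} holds. Proposition \ref{iter}, used with $P(\alpha_0,\eps)$, gives $[Dv]_{C^\alpha(B_{1/2})}\le C$, and \eqref{est} follows. The last assertion is obtained by using Lemma \ref{lem-P}(a) instead of (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Take $\eps$ from Lemma \ref{lem-P}(c) and set $\eta=\lambda\eps$. As before we arrive at \eqref{5-4}. Define $\widehat a_{ij}=a_{ij}/k_{ij}$ in $B_{r_0}$ and $\widehat a_{ij}=1$ elsewhere. By $(A_4)$, the corresponding Isaacs operator $\widehat\I$ belongs to $\Ec_\sigma(1-\eps,1+\eps)$.

Let $x$ be a point with $G_\sigma[w,x]\in L^1$, and put $t_{ij}=\int a_{ij}G_\sigma[w,x]$. Since $|w|\le1$,
\[
\Big|\int\widehat a_{ij}\,G_\sigma[w,x]-\frac{t_{ij}}{k_{ij}}\Big|\le C(N,\lambda,\Lambda,r_0).
\]
Moreover, $-t_{ij}^-/\lambda\le t_{ij}/k_{ij}\le t_{ij}^+/\lambda$, and continuous nondecreasing functions commute with $\inf_j\sup_i$. Therefore
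\[
-\lambda^{-1}\I_\sigma(w,x)^--C\le\widehat\I(w,x)\le\lambda^{-1}\I_\sigma(w,x)^++C .
\]
By Lemma \ref{lem-pt}, \eqref{5-4} holds for $\widehat\I$, with a larger $C_1$.

Let $\alpha=\frac{\sigma-1}{1+p}$ and $\omega(r)=K_1r^\alpha$ with $K_1$ as above. Then \eqref{5-5} holds again. Proposition \ref{iter} applies in the class $\Ec_\sigma(1-\eps,1+\eps)$, with $\theta=(\sigma_0-1)\frac{\min\{1,p\}}{1+p}$, and gives \eqref{est}. Regularity in the rest of $B_1$ follows by translation and scaling.

If $p=0$, then \eqref{5-4} holds with any positive exponent in place of $p$. This proves the corresponding statement in Remark \ref{rem1}.
\end{proof}

We close the section with the two examples announced in Remark \ref{rem1}. In both, $\I_\sigma=\Ls$ and $\Phi=|\xi|^p$.

\emph{The exponent} (see also \cite{APT23}). Let $p>0$, $\alpha=\frac{\sigma-1}{1+p}$ and $u=|x|^{1+\alpha}\in L^1_\sigma$. By homogeneity and convexity, $\Ls u=c|x|^{1+\alpha-\sigma}$ with $c>0$. So $-|Du|^p\Ls u=f$ away from the origin, where $f$ is a negative constant. At the origin there is no upper test function, and lower test functions have zero gradient, so the required inequality is $0\ge f$. Thus $u$ is a solution with $H=0$, and it is not $C^{1,\alpha'}$ for any $\alpha'>\alpha$.

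\emph{The range of $q$.} Let $m=q-p>\sigma$, and choose $\beta\in(0,1)$ so small that $s=\beta-\sigma+(1-\beta)m>0$. For $u=\sgn(x_1)|x_1|^\beta$ we have $\Ls u=c\,\sgn(x_1)|x_1|^{\beta-\sigma}$ when $x_1\ne0$, with some $c\in\R$. On $\{x_1=0\}$ there are no test functions. Hence $u$ solves \eqref{main} with $f=0$ and the continuous Hamiltonian
\[
H(x,\xi)=c\,\beta^{-m}\sgn(x_1)|x_1|^s|\xi|^q ,
\]
but $u$ is not Lipschitz continuous.

\section{$C^1$-regularity of solutions}\label{sec6}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
By the equation and $(A_5)$,
\[
|\I_\sigma u|\le\frac{\|f\|_\infty+\mathcal M}{\gamma(|Du|)}+\mathcal M(1+|Du|^\sigma)\quad\text{on }\{Du\ne0\}\text{ in }B_1 .
\]
Lemma \ref{lem-lip} bounds $\Lip(u;B_{3/4})$. By \eqref{cut}, the function $w=\chi u$ then satisfies
\[
|\I_\sigma w|\le\Gamma(|Dw|)\quad\text{on }\{Dw\ne0\}\text{ in }B_{3/4},\qquad\Gamma(t)=\frac{C_1}{\gamma(\min\{t,1\})},
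\]
where $C_1\ge1$ depends only on the quantities listed in the theorem.

Take $\alpha_0$ and $\eps$ from Lemma \ref{lem-P}(b). By its definition as an infimum, $\omega_\gamma$ is nondecreasing and $r^{-\alpha_0}\omega_\gamma(r)$ is nonincreasing. Also $\omega_\gamma(0+)=0$ and $\omega_\gamma(r)\ge r^{\alpha_0}/\gamma(1)$. Let $\omega=K_1\omega_\gamma$, where $K_1$ is so large that $\eps K_1\ge2C_1$ and $K_1\varrho^2\ge\gamma(1)\|u\|_*$. Then the first condition in \eqref{5-2} holds for $w$.

Given $r\le1$, choose $t\in(0,1]$ with $t+r^{\alpha_0}/\gamma(t)\le2\omega_\gamma(r)$. Then $t\le\eps\omega(r)$. Since $\alpha_0\le\sigma-1$,
\[
r^{\sigma-1}\Gamma(\eps\omega(r))\le\frac{C_1r^{\alpha_0}}{\gamma(t)}\le2C_1\omega_\gamma(r)\le\eps\omega(r).
\]
Proposition \ref{iter} now gives the estimate in $B_{1/2}$. Translation and scaling show that $u\in C^1(B_1)$.
\end{proof}

\end{document}
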